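\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\go}{G^{(0)}}
\newcommand{\CK}{\mathrm{CK}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Iso}{Iso}
\numberwithin{equation}{section}

\title[Uniqueness theorems for non-Hausdorff groupoids]{Uniqueness theorems for non-Hausdorff ample groupoids: bounded branching and a counterexample}
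\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark and Edie-Michell proved that the Cuntz--Krieger uniqueness theorem holds over every commutative ring for an effective Hausdorff ample groupoid. We extend this to a class containing all Hausdorff ample groupoids and the groupoids of all self-similar groups over finite alphabets. In this class, uniqueness over one ring implies uniqueness over every ring without torsion at certain explicit primes, and also for the reduced $C^*$-algebra. In particular, for any self-similar group on $d$ letters, the Nekrashevych algebra is simple over some field if and only if it is simple over every field of characteristic $0$ or greater than $d$, if and only if the reduced $C^*$-algebra is simple. Some hypothesis is necessary: we construct an effective ample groupoid whose Steinberg algebra is simple over every field and whose reduced $C^*$-algebra is not simple.
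\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an ample groupoid with locally compact Hausdorff unit space $\go$. It need not be Hausdorff or second countable. Coefficient rings $R$ are nonzero, commutative and unital. A \emph{slice} is a compact open bisection, and a \emph{cell} is a nonempty compact open subset of $\go$. The Steinberg algebra $A_R(G)$ \cite{St} is the $R$-span of the indicator functions $1_B$ of slices, with $1_B1_C=1_{BC}$. We call $G$ \emph{topologically free} if $\Iso(G)\setminus\go$ has empty interior. For Hausdorff $G$ this is the same as being effective. We study two uniqueness properties.
\begin{itemize}
\item $\CK(R)$: every nonzero ideal of $A_R(G)$ contains $c1_K$ for some cell $K$ and some $0\ne c\in R$.
\item $\CK^*$: every nonzero closed ideal of $C_r^*(G)$ contains $1_K$ for some cell $K$.
\end{itemize}

\subsection*{What was known}
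Clark and Edie-Michell \cite[Theorem 3.2]{CE} proved $\CK(R)$ for all $R$ when $G$ is Hausdorff and effective. They deduced a graded uniqueness theorem and a criterion for basic simplicity. For Hausdorff groupoids there are now non-effective and twisted versions \cite{CEP,BCC}.

Without the Hausdorff condition, the obstructions are the singular ideals $J_R\subseteq A_R(G)$ and $J\subseteq C_r^*(G)$ \cite{CEPSS,SS1}, and the answer depends on $R$. The algebra of the Grigorchuk group's groupoid is simple in characteristic $0$ but not in characteristic $2$ \cite{CEPSS}. Steinberg and Szak\'acs \cite{SS1} showed that simplicity over some field implies simplicity in characteristic $0$. Brix, Gonzales, Hume and Li \cite{BGHL} and Hume \cite{H1} gave criteria for $J_R=0$, one ring at a time. Two problems remained.

The first is to pass from characteristic $0$ to other coefficients. For \emph{contracting} self-similar groups, only finitely many characteristics can be exceptional \cite{SS2}.

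The second is to pass from $A_\C(G)$ to $C_r^*(G)$: does $J_\C=0$ imply $J=0$? This question arises from \cite{CEPSS} and is recorded as open in \cite[\S2.2]{AS}; see also \cite[Questions 1.1 and 1.2]{H1}. The answer is yes for contracting self-similar groups and groupoids \cite{GNSV,Aa}, and when the closure of $\go$ has finite fibres \cite{BGHL}. It is also yes under several finiteness or solvability hypotheses on the isotropy \cite{H1,GH}, which cover Katsura algebras \cite{AS}. Mart\'inez and Szak\'acs \cite{MS} showed that $J_\C$ need not be dense in $J$. The preprint \cite{H2} states criteria for $J=0$ under amenability or factorisation hypotheses on the isotropy; see Remark \ref{rem:infinite}.

\subsection*{Results}
Write $G_u=s^{-1}(u)$, and $G_u^u$ for the isotropy group at $u\in\go$. The following is a version of Hume's limit subgroups \cite{H1}, modified so that it also detects topological freeness.

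\begin{definition}
Let $u\in H\subseteq G_u$ and let $\B$ be a finite set of slices. A cell $K$ is \emph{adapted} to $(H,\B)$ if for each $B\in\B$,
\[
K\subseteq B\ \text{ when } B\cap H\ne\emptyset,\qquad KBK=\emptyset\ \text{ when } B\cap H=\emptyset .
\]
Let $\X(u)$ be the set of those $H$ that have an adapted cell for every $\B$. Its members are subgroups of $G^u_u$ (Lemma \ref{lem:X}). Let $\Gamma_u$ be the group they generate. Let $\pi(G)$ be the set of primes that are orders of elements of the groups $\Gamma_u$.
\end{definition}

\begin{definition}
A subgroup $H$ of a group $\Gamma$ is \emph{$d$-bounded} if every finitely generated $L\le\Gamma$ with $L\not\subseteq H$ has a proper subgroup of index at most $d$ containing $H\cap L$. We call $G$ \emph{boundedly branching} if for each $u$ and each finitely generated $L\le\Gamma_u$ there is $d$ such that $H\cap L$ is $d$-bounded in $L$ for all $H\in\X(u)$.
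\end{definition}

A Hausdorff groupoid is boundedly branching, since every $\Gamma_u$ is trivial. So is any groupoid whose groups $\Gamma_u$ are locally finite. So is the groupoid of any self-similar group over a finite alphabet (Proposition \ref{prop:tree}).

\begin{thmA}
For a boundedly branching ample groupoid $G$ the following are equivalent.
\begin{enumerate}
\item For each $u\in\go$, the algebra $\Q\Gamma_u$ acts faithfully on $\bigoplus_{H\in\X(u)}\Q[\Gamma_u/H]$.
\item $\CK(R)$ holds for some $R$.
\item $\CK(R)$ holds for every $R$ that has no additive $p$-torsion for any $p\in\pi(G)$.
\item $G$ is topologically free and $\CK^*$ holds.
\end{enumerate}
If $\pi(G)=\emptyset$, they are also equivalent to:
\begin{enumerate}
\item[(5)] $\{u\}\in\X(u)$ for every $u\in\go$.
\end{enumerate}
\end{thmA}

The new implications are those from (1) to (3), (4) and (5). For Hausdorff $G$ we have $\pi(G)=\emptyset$, and (1) says that $G$ is effective (Proposition \ref{prop:crit}). So (1)$\Rightarrow$(3) contains \cite[Theorem 3.2]{CE}. In the same way the next result contains \cite[Theorems 3.4 and 4.1]{CE}. An ideal $I$ is \emph{basic} if $c1_K\in I$, with $c\neq0$ and $K$ a cell, implies $1_K\in I$. The algebra is \emph{basically simple} if it has no nonzero proper basic ideal.

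\begin{corB}
\textup{(a)} Let $\kappa$ be a continuous cocycle from $G$ to a discrete group. Suppose that $\ker\kappa$ is boundedly branching and satisfies \textup{(1)}, and that $R$ has no $p$-torsion for $p\in\pi(\ker\kappa)$. Then every nonzero graded ideal of $A_R(G)$ contains some $c1_K\neq0$ with $K$ a cell.

\textup{(b)} Suppose that $G$ is boundedly branching and $R$ has no $p$-torsion for $p\in\pi(G)$. Then $A_R(G)$ is basically simple if and only if $G$ is minimal and satisfies \textup{(1)}.
\end{corB}

The next statement has no contraction, amenability or finite generation hypothesis.

\begin{corC}
Let $G$ be the groupoid of germs associated with a self-similar group over an alphabet of $d$ letters, $2\le d<\infty$, so that $A_k(G)$ is its Nekrashevych algebra over the field $k$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A_k(G)$ is simple for some field $k$;
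\item[(ii)] $A_k(G)$ is simple for every field $k$ of characteristic $0$ or greater than $d$;
\item[(iii)] $C_r^*(G)$ is simple.
\end{enumerate}
\end{corC}

The Grigorchuk group shows that ``greater than $d$'' cannot be replaced by ``at least $d$''. Finally, bounded branching cannot be dropped, and the general question above has a negative answer.

\begin{thmD}
There is a countable group of automorphisms of a locally finite rooted tree whose groupoid of germs $G$ is minimal and effective, has a Cantor unit space and torsion-free isotropy, and has the following properties.
\begin{enumerate}
\item[(a)] For every $R$ we have $J_R=0$ and $\CK(R)$. In particular $A_k(G)$ is simple for every field $k$.
\item[(b)] $J\ne0$, the property $\CK^*$ fails, and $C_r^*(G)$ is not simple. Condition \textup{(5)} also fails.
\end{enumerate}
\end{thmD}

Section \ref{sec:local} reduces uniqueness to a question about permutation modules. Section \ref{sec:group} proves the theorem on group rings that drives Theorem A, and Section \ref{sec:proofs} applies it. Section \ref{sec:example} proves Theorem D and does not depend on Section \ref{sec:group}.

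\section{A local criterion}\label{sec:local}

\begin{lemma}\label{lem:X}
Each $H\in\X(u)$ is a subgroup of $G_u^u$ contained in the closure of $\go$. The set $\X(u)$ is invariant under conjugation by $G_u^u$.
\end{lemma}

\begin{proof}
Every slice containing $\gamma\in H$ contains a cell, so $\gamma$ lies in the closure of $\go$. As $\go$ is Hausdorff, $r(\gamma)=s(\gamma)=u$. Let $\gamma,\eta\in H$ lie in slices $B,C$. A cell $K$ adapted to $(H,\{B,C,BC^{-1}\})$ lies in $B$ and $C$, hence in $BC^{-1}$. So $BC^{-1}$ meets $H$, which means that $\gamma\eta^{-1}\in H$.

Now let $\eta\in G_u^u$ lie in a slice $C$. A slice $B$ meets $\eta H\eta^{-1}$ exactly when $C^{-1}BC$ meets $H$. If $K$ is adapted to $(H,\{C^{-1}BC:B\in\B\}\cup\{s(C)\})$, then $CKC^{-1}$ is adapted to $(\eta H\eta^{-1},\B)$.
\end{proof}

Say that a cell $K$ \emph{decides} a slice $B$ if $K\subseteq B$ or $KBK=\emptyset$. This property passes to smaller cells. In the first case $KBK=K$.

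\begin{lemma}\label{lem:decide}
If $G$ is topologically free, every cell $U$ contains a cell deciding any given finitely many slices.
\end{lemma}

\begin{proof}
It suffices to treat one slice $B$. If $U\cap B\neq\emptyset$, take a cell in this open set. If $UBU=\emptyset$, take $U$. Otherwise $UBU$ is a nonempty open set missing $\go$, so it contains $\gamma$ with $r(\gamma)\ne s(\gamma)$. A small enough cell $K\ni s(\gamma)$ then has $KBK=\emptyset$.
\end{proof}

For a conjugation-invariant set $\X$ of subgroups of a group $\Gamma$, put
\[
\Ann_R(\Gamma,\X)=\{a\in R\Gamma: a\delta_H=0\text{ in }R[\Gamma/H]\text{ for all }H\in\X\}.
\]
The equation $a\delta_H=0$ says that the coefficients of $a$ sum to zero on every left coset of $H$. By invariance of $\X$, this set is the annihilator of $\bigoplus_{H\in\X}R[\Gamma/H]$, so it is a two-sided ideal. For $L\le\Gamma$ put $\X\cap L=\{H\cap L:H\in\X\}$. Since $L/(H\cap L)$ embeds in $\Gamma/H$,
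\begin{equation}\label{eq:res}
\Ann_R(\Gamma,\X)\cap RL=\Ann_R(L,\X\cap L).
\end{equation}
If every member of $\X$ lies in $L$, splitting $a$ along left cosets of $L$ gives
\begin{equation}\label{eq:ind}
\Ann_R(\Gamma,\X)=\bigoplus_{tL\in\Gamma/L}t\Ann_R(L,\X).
\end{equation}

Write $\supp f=\{\gamma:f(\gamma)\ne0\}$, and let $J_R$ be the set of $f\in A_R(G)$ for which $s(\supp f)$ is nowhere dense. It is closed under sums and under multiplication on either side by each $1_B$, so it is an ideal. Since $\supp f$ is a Boolean combination of finitely many slices and is covered by them, $f\in J_R$ if and only if $\supp f$ has empty interior. So $J_R$ is the usual singular ideal.

The next proposition is essentially known \cite{CEPSS,SS1,BGHL,H1}. We prove it in the generality we need.

\begin{prop}\label{prop:crit}
For any ample $G$ and any $R$ the following are equivalent:
\begin{enumerate}
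\item[(i)] $\CK(R)$;
\item[(ii)] $G$ is topologically free and $J_R=0$;
\item[(iii)] $\Ann_R(\Gamma_u,\X(u))=0$ for all $u\in\go$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). The ideal $J_R$ contains no nonzero $c1_K$, so it is zero. Let $A_R(G)$ act on the free module $R[\go]$ by $f\delta_v=\sum_{\gamma\in G_v}f(\gamma)\delta_{r(\gamma)}$. The kernel contains no nonzero $c1_K$, so it is zero too. A nonempty slice $B\subseteq\Iso(G)\setminus\go$ would give the nonzero kernel element $1_B-1_{s(B)}$.

(ii)$\Rightarrow$(iii). Suppose $0\neq\sum_{\gamma\in S}a_\gamma\gamma\in\Ann_R(\Gamma_u,\X(u))$. Choose slices $B_\gamma\ni\gamma$ and put $f=\sum a_\gamma1_{B_\gamma}$. Consider pairs $i=(V,\B)$, with $V$ a cell containing $u$ and $\B$ a finite set of slices, directed by shrinking $V$ and enlarging $\B$. We have $f1_V\ne0$, so $s(\supp f)$ is dense in some cell inside $V$. By Lemma \ref{lem:decide} there is a cell $K_i\subseteq V$ deciding all of $\B$, with $f1_{K_i}\ne0$.

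Fix an ultrafilter on the pairs that contains all tails; ``almost all'' refers to it. Let $H$ be the set of $\gamma\in G_u$ such that a slice $B\ni\gamma$ contains $K_i$ for almost all $i$. The choice of $B$ does not matter, since two choices agree over a neighbourhood of $u$. Clearly $u\in H$. If a slice $B$ misses $H$, then $K_iBK_i=\emptyset$ for almost all $i$. Indeed, if $u\in s(B)$ this holds because $K_i$ eventually decides $B$, and otherwise $K_i$ eventually misses $s(B)$. Hence $H\in\X(u)$.

If $\gamma,\eta\in S$ and $\gamma H=\eta H$, then for almost all $i$ we have $K_i\subseteq B_\gamma^{-1}B_\eta$, and so $B_\gamma K_i=B_\eta K_i$. The $a_\gamma$ sum to zero on each coset of $H$. Thus $f1_{K_i}=0$ for almost all $i$, a contradiction.

(iii)$\Rightarrow$(i). Let $f\ne0$ lie in an ideal $I$. Multiplying on the left by some $1_B$, we may assume that $f(u)\ne0$ for a unit $u$. By (iii) and \eqref{eq:ind} there are $H\in\X(u)$ and $\eta\in G_u^u$ with $c=\sum_{h\in H}f(\eta h)\ne0$. After another left multiplication we may assume $\eta=u$. Write $f=\sum c_i1_{B_i}$. Each $B_i$ meets $H$ at most once, so $c=\sum_{B_i\cap H\ne\emptyset}c_i$. For $K$ adapted to $(H,\{B_i\})$ we get $c1_K=1_Kf1_K\in I$.
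\end{proof}

The following argument is that of \cite[Theorem 4.1]{CE}.

\begin{lemma}\label{lem:simple}
$A_R(G)$ is basically simple if and only if $G$ is minimal and $\CK(R)$ holds. Over a field, basic simplicity is simplicity. If $G$ is minimal and $\CK^*$ holds, then $C_r^*(G)$ is simple.
\end{lemma}

\begin{proof}
Let $G$ be minimal and let an ideal contain $1_K$ for a cell $K$. Every unit lies in $s(B)$ for a slice $B$ with $r(B)\subseteq K$, and $1_{s(B)}=1_{B^{-1}}1_K1_B$. By compactness the ideal contains $1_U$ for every cell $U$, hence all of $A_R(G)$. This proves both sufficiency statements.

An ideal witnessing the failure of $\CK(R)$ is nonzero, proper and vacuously basic. If an orbit $O$ is not dense, the annihilator of $R[O]\subseteq R[\go]$ contains a nonzero $c1_K$ exactly when $K\cap O=\emptyset$. So it is nonzero, proper and basic. Over a field every ideal is basic.
\end{proof}

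\section{Faithful permutation modules with bounded stabilisers}\label{sec:group}

We give $\C[\Gamma/H]$ the inner product in which the cosets are orthonormal.

\begin{theorem}\label{thm:group}
Let $\X$ be a conjugation-invariant set of $d$-bounded subgroups of $\Gamma$ with $\Ann_\Q(\Gamma,\X)=0$. Let $\OO\subseteq\Q$ be a subring in which the order of every finite subgroup of $\Gamma$ is invertible. Then on each finite set $F\subseteq\Gamma$ the indicator function of the identity agrees with
\begin{enumerate}
\item[(a)] a finite sum of functions $g\mapsto\langle g\xi,\xi\rangle$, with $\xi\in\C[\Gamma/H]$ and $H\in\X$; and with
\item[(b)] an $\OO$-linear combination of indicator functions of left cosets of members of $\X$.
\end{enumerate}
\end{theorem}

The plan is to assume that $F$ generates $\Gamma$ and to pass to a proper subgroup of finite index, which must miss an element of $F$. Faithfulness survives this passage only after cutting by a central idempotent, so the induction has to carry such an idempotent along.

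Let $D(\Gamma)$ be the union of the finite normal subgroups of $\Gamma$. It is a normal subgroup, and each of its finite subsets lies in a finite normal subgroup of $\Gamma$. We use two classical facts \cite[Chapter 4]{P1}. By Dietzmann's lemma, $D(\Gamma)$ is the set of torsion elements with finitely many conjugates. By a theorem of B.~H.~Neumann, in a finitely generated group with finite conjugacy classes the torsion elements form a finite subgroup with free abelian quotient. We also use that a finitely generated group has finitely many subgroups of each finite index, all finitely generated.

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be finitely generated. Let $\Lambda_1,\dots,\Lambda_m$ \textup($m\ge0$\textup) be its proper subgroups of index at most $d$ that contain $D(\Gamma)$. There is a normal subgroup $\Gamma''$ of finite index such that every $d$-bounded subgroup either lies in some $\Lambda_i$ or contains $\Gamma''$.
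\end{lemma}

\begin{proof}
There are finitely many subgroups of index at most $d$. So we can choose a finite normal subgroup $N_0$ such that each of them that contains $N_0$ contains $D(\Gamma)$. Let $\Gamma''$ be the intersection of all subgroups of index at most $|N_0|$.

Let $H$ be $d$-bounded. Starting from $\Gamma_0=\Gamma$, and as long as $\Gamma_n\ne H$, choose $\Gamma_{n+1}$ with $H\le\Gamma_{n+1}<\Gamma_n$ and $1<[\Gamma_n:\Gamma_{n+1}]\le d$. Suppose that $\Gamma_nN_0\ne\Gamma$ for some $n$, and take the first such $n$. Then
\[
[\Gamma:\Gamma_nN_0]=[\Gamma_{n-1}N_0:\Gamma_nN_0]\le d,
\]
so $\Gamma_nN_0$ is one of the $\Lambda_i$, and it contains $H$. Otherwise every $\Gamma_n$ has index at most $|N_0|$. The chain then stops at $H$, and $H\supseteq\Gamma''$.
\end{proof}

A submodule is \emph{essential} if it meets every nonzero submodule nontrivially. The next two lemmas are classical, and we include proofs for convenience. The first is a form of M.~Smith's theorem on annihilator ideals; see \cite[Chapter 4]{P1}. The second is the Lorenz--Passman essential version of Maschke's theorem; see \cite{P2}.

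\begin{lemma}\label{lem:smith}
Let $\Lambda$ be a group and $I$ an ideal of $\Q\Lambda$ that is not essential as a left ideal. Then $If=0$ for some nonzero central idempotent $f$ of $\Q\Lambda$ supported in $D(\Lambda)$.
\end{lemma}

\begin{proof}
If a left ideal $V$ has $I\cap V=0$, then $IV=0$. So $I'=\{b\in\Q\Lambda:Ib=0\}$ is a nonzero ideal. Let $\Delta$ be the subgroup of elements with finitely many conjugates, and let $D=D(\Lambda)$. For a subgroup $L$, let $\theta_L\colon\Q\Lambda\to\Q L$ be restriction of coefficients. It is a $\Q L$-bimodule map.

The orthogonal projection $P$ of $\ell^2(\Lambda)$ onto $\{\xi:I\xi=0\}$ commutes with left and right translations. Thus $\zeta=P\delta_1$ is conjugation-invariant, and being square-summable it is supported in $\Delta$. For $b\in I'$ we have $b=Pb=\zeta b$. For $a\in I$, restricting $a\zeta=0$ to $\Delta$ gives $\theta_\Delta(a)\zeta=0$. So $\theta_\Delta(a)b=0$, and therefore $\theta_\Delta(I)\theta_\Delta(I')=0$.

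Now take $a\in\theta_\Delta(I)$ and $b\in\theta_\Delta(I')$. Let $M\le\Delta$ be generated by the finitely many $\Lambda$-conjugates of the elements of their supports. Then $a(\Q M)b=0$. The torsion subgroup $N$ of $M$ is finite and equals $M\cap D$, and the free abelian group $M/N$ can be totally ordered. Let $q$ be a primitive idempotent of the commutative semisimple algebra $(\Q N)^M$ of conjugation invariants. We claim that $qa=0$ or $qb=0$.

If not, let $xg$ and $yh$ be the leading terms of $qa$ and $qb$ in the $M/N$-grading, with $g,h\in M$ and nonzero $x,y\in q\Q N$. For $w\in\Q N$ and $t\in M$, the top component of $(qa)(g^{-1}wt)(qb)=0$ gives $xw(tyt^{-1})=0$. So $x$ annihilates the $M$-invariant ideal of $\Q N$ generated by $y$. The identity element of that ideal is a nonzero invariant idempotent in $q\Q N$, so it is $q$. Hence $x=xq=0$, a contradiction.

Summing over $q$ gives $\theta_N(a)\theta_N(b)=\sum_q\theta_N(qa)\theta_N(qb)=0$. Thus $\theta_D(I)\theta_D(I')=0$. The nonzero $\Lambda$-invariant ideal $\theta_D(I')$ of $\Q D$ meets $\Q N_1$ nontrivially for some finite normal subgroup $N_1$ of $\Lambda$. Let $f$ be the identity element of the ideal $\theta_D(I')\cap\Q N_1$ of the semisimple algebra $\Q N_1$. It is central in $\Q\Lambda$, and $\theta_D(I)f=0$. Each $a\in I$ equals $\sum_{tD}t\,\theta_D(t^{-1}a)$, so $If=0$.
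\end{proof}

\begin{lemma}\label{lem:maschke}
Let $\Gamma'$ be normal of finite index in $\Lambda$, and let $I$ be an essential left ideal of $\Q\Lambda$. Then $I\cap\Q\Gamma'$ is an essential left ideal of $\Q\Gamma'$.
\end{lemma}

\begin{proof}
Choose a left $\Q\Gamma'$-submodule $U$ of $\Q\Lambda$ maximal subject to $I\cap U=0$. Then $I\oplus U$ is an essential $\Q\Gamma'$-submodule. So are its finitely many left translates by $\Lambda$, and so is their intersection $E$. Moreover $E$ is a left ideal and $E=I\oplus(U\cap E)$. Averaging the projection $E\to I$ over $\Lambda/\Gamma'$ gives a $\Q\Lambda$-linear projection. Its kernel is a left ideal meeting $I$ trivially, so $E=I$. Thus $I$ is essential as a $\Q\Gamma'$-submodule, and in particular it meets every nonzero left ideal of $\Q\Gamma'$.
\end{proof}

Let $N$ be a finite group with $|N|$ invertible in $\OO$, and let $e$ be a central idempotent of $\Q N$. By the character formula for central idempotents, $e$ is self-adjoint and lies in $\OO N$. An \emph{$e$-function} is a function $h\colon N\to\C$ whose linear extension satisfies $h(ex)=h(x)$ for all $x\in\C N$.

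\begin{lemma}\label{lem:finite}
Let $W$ be an $\OO N$-module, free of finite rank over $\OO$, such that no nonzero element of $e\Q N$ annihilates $\Q\otimes W$. Fix an invariant inner product on $\C\otimes W$.
\begin{enumerate}
\item[(a)] Every positive definite $e$-function is a finite sum of functions $g\mapsto\langle g\xi,\xi\rangle$ with $\xi\in\C\otimes W$.
\item[(b)] Every $\OO$-valued $e$-function is a finite sum of functions $g\mapsto\ell(gw)$ with $w\in W$ and $\ell\in\operatorname{Hom}_\OO(W,\OO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The faithfulness hypothesis is preserved by extension of the field $\Q$.

(a) The function is a diagonal coefficient of its GNS representation, on which $e$ acts as the identity. By faithfulness, each irreducible constituent of that representation occurs in $\C\otimes W$. So it embeds unitarily in a finite multiple of $\C\otimes W$.

(b) The action $\rho\colon e\OO N\to\operatorname{End}_\OO(W)$ is injective. We claim that it stays injective modulo each prime $p$ that is not invertible in $\OO$. Since $p\nmid|N|$, the algebra $\mathbb F_pN$ is semisimple, so a nonzero kernel would contain a nonzero idempotent. Lift it to an idempotent $f\neq0$ of $e\Z_pN$, where $\Z_p$ denotes the $p$-adic integers. Then $f$ maps $\Z_p\otimes W$ into $p(\Z_p\otimes W)$. Since $f=f^n$ for all $n$, it acts as zero, contrary to faithfulness over $\Q_p$.

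The cokernel of $\rho$ is therefore torsion-free, hence free over the principal ideal domain $\OO$. So for an $\OO$-valued $e$-function $h$ there is a functional $\varphi$ on $\operatorname{End}_\OO(W)$ with $h(g)=h(eg)=\varphi(\rho(eg))$. Writing $\varphi$ in terms of matrix entries gives $h(g)=\sum_i\ell_i(g\,ew_i)$.
\end{proof}

Given $(\Gamma,\X,F)$ and a finite subgroup $N\le\Gamma$, call $(N,e)$ \emph{good} if the following holds after extending functions by zero from $N$ to $\Gamma$. Every positive definite $e$-function agrees on $F$ with a function as in Theorem \ref{thm:group}(a), and every $\OO$-valued $e$-function agrees on $F$ with a function as in Theorem \ref{thm:group}(b). Theorem \ref{thm:group} is the case $N=1$, $e=1$ of the next statement.

\begin{prop}\label{prop:induct}
Let $\X$ be a conjugation-invariant set of $d$-bounded subgroups of $\Gamma$, and let $\OO$ be as in Theorem \ref{thm:group}. Let $N$ be a finite normal subgroup, and let $e\in\Q N$ be an idempotent, central in $\Q\Gamma$, with $e\Ann_\Q(\Gamma,\X)=0$. Then $(N,e)$ is good for every finite $F\subseteq\Gamma$.
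\end{prop}

\begin{proof}
We use induction on $|F\setminus N|$, for all choices of the data at once. Let $L=\langle F,N\rangle$. The hypotheses pass to $(L,\X\cap L)$ by \eqref{eq:res}. The conclusion passes back, because $L/(H\cap L)\subseteq\Gamma/H$ and $x(H\cap L)=xH\cap L$ for $x\in L$. So assume $\Gamma=\langle F,N\rangle$. Note that extending an $e$-function by zero to a larger finite subgroup gives an $e$-function, and preserves positive definiteness.

Suppose first that $\Gamma$ is finite. This covers the case $F\subseteq N$. Apply Lemma \ref{lem:finite} to $\Gamma$, $e$ and $W=\bigoplus_{H\in\X}\OO[\Gamma/H]$. This proves the assertion, since $\{g:gxH=yH\}$ is a left coset of $xHx^{-1}\in\X$.

Now let $\Gamma$ be infinite and put $D=D(\Gamma)$.

\emph{Step 1: reductions.} Enlarging $N$ does not increase $|F\setminus N|$, so we may assume that
\begin{equation}\label{eq:FD}
F\cap D\subseteq N.
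\end{equation}
Write $e$ as a sum of primitive idempotents $q$ of $(\Q N)^\Gamma$. An $e$-function $h$ is the sum of the $q$-functions $h(q\,\cdot)$, which are positive definite or $\OO$-valued when $h$ is. So we may assume that $e$ is primitive in $(\Q N)^\Gamma$. Then $e\Q N$ has no nonzero proper $\Gamma$-invariant ideal.

\emph{Step 2: finding a proper subgroup.} For $\Lambda\le\Gamma$ put $\X_\Lambda=\{H\in\X:H\le\Lambda\}$. Take $\Lambda_1,\dots,\Lambda_m$ and $\Gamma''$ from Lemma \ref{lem:cover}, and define ideals
\[
I_i=\Ann_\Q(\Lambda_i,\X_{\Lambda_i})+(1-e)\Q\Lambda_i\subseteq\Q\Lambda_i .
\]
We claim that some $I_i$ is not essential as a left ideal. Suppose otherwise. The group $\Gamma'=\bigcap_i\Lambda_i$ (equal to $\Gamma$ if $m=0$) is normal of finite index and contains $N$. By Lemma \ref{lem:maschke}, $\Q\Gamma'\cap\bigcap_iI_i$ is essential in $\Q\Gamma'$, so it contains some $a\neq0$ with $a=ea$. Then $a\in eI_i\subseteq\Ann_\Q(\Lambda_i,\X_{\Lambda_i})$ for each $i$.

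Since $\Gamma''$ is infinite and $a$ has finite support, there is $g\in\Gamma''$ with $b=(1-g)a\ne0$. If $H\in\X$ lies in some $\Lambda_i$, then $a\delta_H=0$. Otherwise $H\supseteq\Gamma''$, and $g$ acts trivially on $\Gamma/H$. In both cases $b\delta_H=0$. Thus $b\in\Ann_\Q(\Gamma,\X)$, and $b=eb=0$. This contradiction proves the claim.

Lemma \ref{lem:smith} now gives $\Lambda=\Lambda_i$ and a nonzero central idempotent $f\in\Q\Lambda$ with
\[
ef=f,\qquad f\Ann_\Q(\Lambda,\X_\Lambda)=0 .
\]
It is supported in $D(\Lambda)$. As $\Lambda$ has finite index, Dietzmann's lemma gives $D(\Lambda)\subseteq D$. Choose a finite normal subgroup $N'$ of $\Gamma$ containing $N$ and the support of $f$.

\emph{Step 3: the induction hypothesis.} For $t$ in a left transversal of $\Lambda$, put $\Lambda^t=t\Lambda t^{-1}$ and $f_t=tft^{-1}$. The proper subgroup $\Lambda^t$ contains $N'$, and $\Gamma=\langle F,N\rangle$. So $F\not\subseteq\Lambda^t$, and
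\[
|(F\cap\Lambda^t)\setminus N'|<|F\setminus N|.
\]
By induction, $(N',f_t)$ is good for $(\Lambda^t,\X_{\Lambda^t},F\cap\Lambda^t)$. For $H\le\Lambda^t$, the diagonal coefficients of vectors in $\C[\Lambda^t/H]\subseteq\C[\Gamma/H]$ vanish outside $\Lambda^t$. So do indicator functions of cosets inside $\Lambda^t$, and functions supported in $N'$. Hence $(N',f_t)$ is good for $(\Gamma,\X,F)$.

\emph{Step 4: returning to $N$.} Let $W=\bigoplus_tf_t\OO N'$, with the standard inner product on each summand. The annihilator of $\Q\otimes W$ in $e\Q N$ is $\{x\in e\Q N:xf_t=0\text{ for all }t\}$. This is a $\Gamma$-invariant ideal that does not contain $e$, so it is zero by Step 1.

Let $h$ be a positive definite (respectively $\OO$-valued) $e$-function on $N$. Lemma \ref{lem:finite} writes $h$ as a sum of coefficients of $W$, and these are defined on all of $N'$. So $h=\sum_th_t|_N$, where $h_t$ is a positive definite (respectively $\OO$-valued) $f_t$-function on $N'$. By \eqref{eq:FD} we have $F\cap N'=F\cap N$, so the extensions by zero of $h$ and $\sum_th_t$ agree on $F$. Step 3 finishes the proof.
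\end{proof}

\begin{remark}\label{rem:infinite}
The infinite members of $\X$ cannot be discarded. Let $\Gamma=\bigoplus_{n\geq1}(\Z/2)^2$, and let $\X$ consist of all $\bigoplus_nH_n$ with $H_n$ of order $2$ in the $n$th summand. This set is Chabauty closed and has no finite member. Yet every character of $\Gamma$ is trivial on some member. So $\Ann_\Q(\Gamma,\X)=0$, and the regular representation is weakly contained in $\bigoplus_{H\in\X}\ell^2(\Gamma/H)$. This appears to conflict with \cite[Corollary B]{H2} as stated. We use no result of \cite{H2}.
\end{remark}

\section{Proof of Theorem A and its corollaries}\label{sec:proofs}

Recall that $C_r^*(G)$ is the completion of $A_\C(G)$ in the norm $\sup_u\|\lambda_u(\cdot)\|$, where $\lambda_u$ is left convolution on $\ell^2(G_u)$. We have $f(u)=\langle\lambda_u(f)\delta_u,\delta_u\rangle$.

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:crit}, (1) is equivalent to $\CK(\Q)$. So (3)$\Rightarrow$(1)$\Rightarrow$(2).

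(2)$\Rightarrow$(1). A nonzero element of $\Ann_\Q(\Gamma_u,\X(u))$ can be scaled to have integer coefficients with greatest common divisor $1$. Its image in $R\Gamma_u$ is then a nonzero element of $\Ann_R(\Gamma_u,\X(u))$, for every $R$. Apply Proposition \ref{prop:crit}.

(4)$\Rightarrow$(2). If $f\in J_\C$ and $K$ is a cell, then $f(v)=0$ for some $v\in K$, so $\|1_K-f\|\ge1$. The closure of $J_\C$ thus contains no $1_K$. Hence $J_\C=0$, and $\CK(\C)$ holds by Proposition \ref{prop:crit}.

The implication (5)$\Rightarrow$(1) holds because the regular module is faithful.

From now on assume (1), and put $\OO=\Z[1/p:p\in\pi(G)]$. The conclusions of Theorem \ref{thm:group} hold for $(\Gamma_u,\X(u))$ and every finite $F\subseteq\Gamma_u$. To see this, apply the theorem to $L=\langle F\rangle$ and $\X(u)\cap L$, using \eqref{eq:res}, and embed $L/(H\cap L)$ in $\Gamma_u/H$.

(1)$\Rightarrow$(3). Suppose $0\neq a\in\Ann_R(\Gamma_u,\X(u))$. After translating, $a(u)\ne0$. By Theorem \ref{thm:group}(b) there is a product $n$ of primes in $\pi(G)$ such that $n1_{\{u\}}$ agrees on $\supp a$ with an integer combination of indicator functions of cosets of members of $\X(u)$. Pairing with $a$ gives $na(u)=0$, contrary to the hypothesis on $R$. So $\CK(R)$ holds by Proposition \ref{prop:crit}.

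(1)$\Rightarrow$(4). Topological freeness follows from Proposition \ref{prop:crit}. Let $I$ be a nonzero closed ideal and let $0\ne a\in I$ be positive. Some diagonal entry $\langle\lambda_{s(\gamma)}(a)\delta_\gamma,\delta_\gamma\rangle$ is positive. It equals $\langle\lambda_u(a)\delta_u,\delta_u\rangle$ for $u=r(\gamma)$, and we scale $a$ so that it is $1$. Choose $f=\sum c_i1_{B_i}\in A_\C(G)$ with $\|a-f\|<1/2$. Then $\operatorname{Re}f(u)>1/2$.

Let $f_u\in\C G_u^u$ be the restriction of $f$, and let $F=\supp f_u$, which contains $u$. Theorem \ref{thm:group}(a) gives $H_j\in\X(u)$ and nonzero $\xi_j\in\C[\Gamma_u/H_j]\subseteq\C[G_u^u/H_j]$ with
\[
\sum_j\langle g\xi_j,\xi_j\rangle=1_{\{u\}}(g)\qquad(g\in F\cap\Gamma_u).
\]
Both sides vanish for $g\in G_u^u\setminus\Gamma_u$. Hence $\sum_j\|\xi_j\|^2=1$ and $\sum_j\langle f_u\xi_j,\xi_j\rangle=f(u)$. Normalising a suitable $\xi_j$, we obtain $H\in\X(u)$ and a unit vector $\xi=\sum_kx_k\delta_{\eta_kH}$, with distinct cosets $\eta_kH$, such that $z=\langle f_u\xi,\xi\rangle$ has $\operatorname{Re}z>1/2$.

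Choose slices $C_k\ni\eta_k$ and a cell $K$ adapted to $H$ and all the slices $C_l^{-1}C_k$ and $C_l^{-1}B_iC_k$. The first of these meets $H$ exactly when $k=l$. The second meets $H$ exactly when $B_i$ contains some $\beta\in G_u^u$ with $\beta\eta_kH=\eta_lH$. So $w=\sum_kx_k1_{C_kK}$ satisfies
\[
w^*w=1_K,\qquad w^*fw=z1_K .
\]
Thus $\|w^*aw-z1_K\|<1/2<|z|$. So $w^*aw\in I$ is invertible in $1_KC_r^*(G)1_K$, and $1_K\in I$.

(1)$\Rightarrow$(5) when $\pi(G)=\emptyset$. We use an averaging argument; compare \cite{NS}. The group $\Gamma_u$ is torsion-free. Let $E\subseteq\Gamma_u\setminus\{u\}$ be finite and let $n>|E|$. Theorem \ref{thm:group}(a) gives a unit vector $\xi\in\ell^2(\bigsqcup_j\Gamma_u/H_j)$, with $H_j\in\X(u)$, such that $\xi,g\xi,\dots,g^{n-1}\xi$ are orthonormal for each $g\in E$. Let $P_g$ be the projection onto the coordinates fixed by $g$. Then
\[
\|P_g\xi\|^2=\Big\|P_g\frac1n\sum_{k=0}^{n-1}g^k\xi\Big\|^2\le\frac1n .
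\]
So some coset is fixed by no $g\in E$, and its stabiliser $H\in\X(u)$ misses $E$. Given a finite set $\B$ of slices, take $E=(\Gamma_u\setminus\{u\})\cap\bigcup\B$. A cell adapted to $(H,\B)$ is then adapted to $(\{u\},\B)$.
\end{proof}

\begin{proof}[Proof of Corollary B]
(a) A nonzero graded ideal contains a homogeneous $f$ with $f(\gamma)\ne0$ for some $\gamma$. As in \cite[Lemma 3.1]{CE}, choose a slice $B\ni\gamma$ on which $\kappa$ is constant. Then $1_{B^{-1}}f$ is a nonzero element of $A_R(\ker\kappa)$ in the ideal. Apply Theorem A to $\ker\kappa$.

(b) Combine Theorem A with Lemma \ref{lem:simple}.
\end{proof}

For a rooted tree $T$ and a vertex $v$, let $T_v$ be the subtree of descendants of $v$, rooted at $v$. Let $\partial T_v\subseteq\partial T$ be its space of infinite rays.

\begin{prop}\label{prop:tree}
Let $\go=\partial T$, where each vertex of $T$ has between $1$ and $d$ children. Suppose that each element of the closure of $\go$ lies in a slice that has source and range $\partial T_v$, for some $v$, and acts by an automorphism of $T_v$. Then every $H\in\X(u)$ is $d$-bounded in $\Gamma_u$, so $G$ is boundedly branching. If $G$ also satisfies \textup{(1)}, then every prime in $\pi(G)$ is at most $d$.
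\end{prop}

\begin{proof}
If an element of $G_u^u$ lies in such a slice, we may replace $v$ by any deeper vertex on the ray $u$. So these elements form a subgroup, which contains $\Gamma_u$ by Lemma \ref{lem:X}.

Let $H\in\X(u)$, and let $L=\langle\gamma_1,\dots,\gamma_n\rangle\le\Gamma_u$ with $L\not\subseteq H$. Choose such slices $B_i\ni\gamma_i$ with a common vertex $v$. Let $\Phi$ be free on $n$ letters, and let $\rho\colon\Phi\to L$ send them to the $\gamma_i$. Each $w\in\Phi$ gives a slice $B_w\ni\rho(w)$, with $B_1$ for the identity word understood as $\partial T_v$. In this way $\Phi$ acts on $T_v$. Put $\widetilde H=\rho^{-1}(H\cap L)$.

Let $S\subseteq\Phi$ be a finite set containing the identity and the letters. Pick a point $y$ in a cell adapted to $(H,\{B_w:w\in S\})$. Then $y\in\partial T_v$, and $w\in S$ fixes $y$ exactly when $w\in\widetilde H$. In particular some letter moves $y$. The first vertex of $y$ in $T_v$ that is not fixed by $\Phi$ has an orbit of size between $2$ and $d$, and its stabiliser contains $S\cap\widetilde H$. There are only finitely many subgroups of $\Phi$ of index at most $d$, and $S$ is arbitrary. So one proper such subgroup contains all of $\widetilde H$. It contains $\ker\rho$, so its image is a proper subgroup of $L$ of index at most $d$ containing $H\cap L$.

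Finally, if $g\in\Gamma_u$ has prime order $p>d$, then $d$-boundedness forces $g\in H$ for all $H\in\X(u)$. So $1-g\in\Ann_\Q(\Gamma_u,\X(u))$, and (1) fails.
\end{proof}

\begin{proof}[Proof of Corollary C]
Here $G$ consists of the germs of the maps $vy\mapsto v'g(y)$, where $v,v'$ are finite words, $y$ is an infinite word, and $g$ lies in the self-similar group. It is minimal, and it is topologically free because it is a groupoid of germs. An element of the closure of $\go$ is isotropy, and the continuous cocycle $|v'|-|v|$ vanishes on it. So $v=v'$, and Proposition \ref{prop:tree} applies.

Now (i) gives condition (2) of Theorem A, and (iii) gives condition (4). Either therefore gives all of (1)--(4), with no prime of $\pi(G)$ exceeding $d$. Lemma \ref{lem:simple} then gives (ii) and (iii). Clearly (ii) implies (i).
\end{proof}

\section{Proof of Theorem D}\label{sec:example}

Let $\Phi$ be the free group on $x_1,x_2,x_3$. Call a nonempty finite $\Phi$-set \emph{lazy} if each of its points is fixed by at least one of $x_1,x_2,x_3$. We show that laziness imposes no relation on the group ring, although it does impose an operator inequality.

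\begin{lemma}\label{lem:lazy}
For every nonempty finite $S\subseteq\Phi$ there are a lazy set $\Omega$, a point $v_0\in\Omega$ and $w\in S$ such that $w'v_0\ne wv_0$ for all $w'\in S\setminus\{w\}$.
\end{lemma}

\begin{proof}
We may assume $S\ne\{1\}$. Write each element of $S$ as a product of \emph{syllables}, that is, nonzero powers of generators with adjacent generators distinct. Choose $w=s_k^{m_k}\cdots s_1^{m_1}\in S$ with the largest number $k$ of syllables. Let $M$ bound the absolute values of all exponents occurring in $S$.

Take oriented cycles $C_1,\dots,C_k$ of length $2M+1$. On $C_i$ mark a point $v_{i-1}$ and the point $v_i$ lying $m_i$ steps further on; these are distinct. Form $\Omega$ by gluing $C_i$ to $C_{i+1}$ at $v_i$ for $1\le i<k$. Let a generator $x$ rotate by one step each $C_i$ with $s_i=x$, and fix all other points. This is well defined, since $s_i\ne s_{i+1}$ and non-consecutive cycles are disjoint. Each point lies on at most two cycles, so $\Omega$ is lazy. Also $wv_0=v_k$.

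Give $v_0$ height $0$ and the points of $C_i\setminus\{v_{i-1}\}$ height $i$. A syllable either fixes a point or moves it within one cycle. So it raises height by at most one, and it raises height from $i-1$ to $i$ only if it is a power of $s_i$ applied to $v_{i-1}$. Suppose $w'\in S$ and $w'v_0=v_k$. As $w'$ has at most $k$ syllables, it has exactly $k$, and each of them raises the height. So the $i$th syllable from the right is some $s_i^{m}$ taking $v_{i-1}$ to $v_i$. Then $m\equiv m_i\pmod{2M+1}$, so $m=m_i$. Hence $w'=w$.
\end{proof}

\subsection*{The groupoid}
We use directed tree automorphisms, as in the construction of the Grigorchuk group. Related ways of building non-Hausdorff groupoids from group actions appear in \cite{SS1,H1,MS}.

Let $\Omega_1,\Omega_2,\dots$ be a sequence of lazy sets in which every isomorphism type occurs infinitely often. Put
\[
Y_n=\Omega_n\sqcup\{*\},\qquad Z=\prod_{n\ge1}Y_n,\qquad u=(*,*,\dots).
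\]
The Cantor set $Z$ is the boundary of the locally finite tree of finite initial words. Let $g\in\Phi$ fix $u$, and act on any other point by applying $g$ to its first coordinate different from $*$. Let $\Sigma=\bigoplus_n\operatorname{Sym}(Y_n)$ act coordinatewise. Both actions are by tree automorphisms. Let $G$ be the groupoid of germs of the group they generate. Write $[g,z]$ for a germ, and $[g,V]=\{[g,z]:z\in V\}$.

The groupoid $G$ is ample and second countable. As a groupoid of germs it is effective, hence topologically free. It is minimal because the $\Sigma$-orbits are dense.

The germs of $\Sigma$ form a subgroupoid with trivial isotropy, since an element of $\Sigma$ that fixes a point fixes a neighbourhood of it. For $z\ne u$ and $g\in\Phi$, the germ $[g,z]$ belongs to this subgroupoid. So $G$ is generated by this subgroupoid and the germs $[g,u]$. It follows that the isotropy is trivial outside the countable orbit $\Sigma u$, and that $G_u^u=\{[g,u]:g\in\Phi\}$. By Lemma \ref{lem:lazy} with $S=\{1,g\}$, each $g\ne1$ moves points arbitrarily near $u$. So $G_u^u\cong\Phi$.

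\subsection*{Proof of (a)}
Suppose $0\ne f\in J_R$. Multiplying on both sides by indicator functions of slices, we may assume that $f(z)\ne0$ at a unit $z$, where either $z=u$ or $G_z^z$ is trivial. Write $f=\sum c_i1_{B_i}$, and let $V$ be a small cylinder around $z$. If $B_i$ misses $G_z^z$, then $VB_iV=\emptyset$.

If $G_z^z$ is trivial, the remaining $B_i$ contain $V$. So $1_Vf1_V=f(z)1_V$, which does not lie in $J_R$. This is a contradiction.

If $z=u$, then $V$ is $\Phi$-invariant, and $VB_iV=[g,V]$ whenever $[g,u]\in B_i$. So
\[
1_Vf1_V=\sum_{g\in S}a_g1_{[g,V]}
\]
with $S\subseteq\Phi$ finite and nonempty and all $a_g\ne0$. Take $\Omega,v_0,w$ from Lemma \ref{lem:lazy}. Choose $n$ with $\Omega_n\cong\Omega$ so large that the cylinder $K$ of the length $n$ word $(*,\dots,*,v_0)$ lies in $V$. For $y\in K$ and $g\in S\setminus\{w\}$ we have $gy\ne wy$. So $1_Vf1_V$ takes the value $a_w\neq0$ on all of $[w,K]$, again a contradiction.

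Thus $J_R=0$. Proposition \ref{prop:crit} and Lemma \ref{lem:simple} give the rest of (a).

\subsection*{Proof of (b)}
The elements $U_g=1_{[g,Z]}$ form a unitary representation of $\Phi$ in $C_r^*(G)$. Put
\[
Q=\sum_{i=1}^3\big(U_{x_i}+U_{x_i}^*\big).
\]
Let $z\notin\Sigma u$. The range map identifies $G_z$ with the orbit of $z$, and $\lambda_z(U_g)$ with the permutation action of $g$. Let $P_i$ be the projection onto the coordinates fixed by $x_i$. By laziness, $P_1+P_2+P_3\ge1$. The unitary $\lambda_z(U_{x_i})$ commutes with $P_i$ and is the identity on its range. Hence
\[
\lambda_z(Q)\ge\sum_{i=1}^3\big(2P_i-2(1-P_i)\big)\ge4-6=-2 .
\]

On the other hand, $\ell^2(G_u^u)\subseteq\ell^2(G_u)$ carries the regular representation of $\Phi$. The vector $\xi=\sqrt6\,\delta_1-\sum_{i=1}^3(\delta_{x_i}+\delta_{x_i^{-1}})$ in it satisfies
\[
\frac{\langle\lambda_u(Q)\xi,\xi\rangle}{\|\xi\|^2}=\frac{-12\sqrt6}{12}=-\sqrt6<-2 .
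\]
So the spectrum of $Q$ meets $(-\infty,-2)$.

Let $\varphi(t)=\max(0,-2-t)$ and $b=\varphi(Q)\in C_r^*(G)$. Then $b\ne0$, while $\lambda_z(b)=0$ for every $z\notin\Sigma u$. For such $z$, the closed ideal $\ker\lambda_z$ is nonzero. It contains no $1_K$, because the orbit of $z$ meets every cell. So $\CK^*$ fails and $C_r^*(G)$ is not simple.

The ideal $J$ consists of the elements of $C_r^*(G)$ whose associated function on $G$ vanishes on a dense set. The function of $b$ is $\gamma\mapsto\langle\lambda_{s(\gamma)}(b)\delta_{s(\gamma)},\delta_\gamma\rangle$. It vanishes whenever $s(\gamma)$ lies outside the countable set $\Sigma u$, so $0\ne b\in J$.

Finally, every point of $Z$ is fixed by some $x_i$. So no cell $K$ has $K[x_i,Z]K=\emptyset$ for all three $i$. Since $u\notin[x_i,Z]$ for each $i$, it follows that $\{u\}\notin\X(u)$. This completes the proof of Theorem D. \qed

\end{document}
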